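\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\dmax}{\delta_{p,max}}
\newcommand{\eps}{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Entropy in the cusp by counting words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Iommi, Riquelme and Velozo on escape of mass for the geodesic flow of an extended Schottky manifold. It states that measures whose entropies stay uniformly above the largest parabolic critical exponent keep a definite amount of mass in the limit, and that this threshold is optimal. We deduce both assertions from one ping-pong estimate and from classical facts about entropy on compact spaces. No symbolic model, Patterson--Sullivan measure or thermodynamic formalism is needed. The bound on the mass is explicit, and the auxiliary hypotheses of the original statement are removed.
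\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the amount of entropy that invariant measures of a geodesic flow can carry into a cusp. The manifolds considered are the quotients $M=X/\Gamma$, where $X$ is a Hadamard manifold of pinched negative curvature and $\Gamma$ is an extended Schottky group in the sense of Dal'bo and Peign\'e \cite{dp}. Such a group is generated by finitely many isometries in ping-pong position, at least one of which is parabolic (see Section \ref{s:sch}).

The question arose in homogeneous dynamics \cite{elmv,ekp}. Iommi, Riquelme and Velozo \cite{irv} took it up in variable curvature and formulated it with the following notion. We write $h_\nu(g)$ for the entropy of the time-one map of the geodesic flow $(g_t)$, and $\nu_n\rightharpoonup\nu$ for vague convergence.

\begin{definition}
The \emph{entropy at infinity} $h_\infty(T^1M,(g_t))$ is the supremum of $\limsup_n h_{\nu_n}(g)$ over all sequences of invariant probability measures with $\nu_n\rightharpoonup0$.
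\end{definition}

Let $\delta_\Gamma$ be the critical exponent of $\Gamma$, and let $\dmax$ be the largest of the critical exponents $\delta_p$ of the groups $\langle p\rangle$, for $p$ a parabolic generator. We prove the following form of \cite[Theorem 1.2]{irv}.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be an extended Schottky group acting on a Hadamard manifold $X$ of pinched negative curvature, and let $M=X/\Gamma$.
\begin{enumerate}
\item If $(g_t)$-invariant probability measures $\nu_n$ converge vaguely to $\nu$, then
\begin{equation}\label{eq:main}
\limsup_{n\to\infty}h_{\nu_n}(g)\le\dmax+(\delta_\Gamma-\dmax)\,\nu(T^1M).
\end{equation}
Consequently, for each $c>\dmax$ there is $m(c)>0$ such that all vague limits of invariant probability measures of entropy at least $c$ have mass at least $m(c)$.
\item There are $(g_t)$-invariant probability measures $\nu_n$ with $\nu_n\rightharpoonup0$ and $h_{\nu_n}(g)\to\dmax$.
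\end{enumerate}
\end{theorem}

The measures need not be ergodic. In \cite{irv} it is also assumed that the curvature has bounded derivatives, that the groups $\langle p\rangle$ are divergent, and that $\Gamma$ has a property $(\star)$ needed for the coding. We use none of these assumptions. That paper also contains a separate theorem on phase transitions, which is not treated here.

The original proof codes the flow as a suspension over a countable Markov shift and applies the thermodynamic formalism of such shifts. For (2), it estimates the Bowen--Margulis measures of the subgroups $\langle p,h^n\rangle$ inside and outside the cusp, using \cite{dop} and \cite{op}. Riquelme and Velozo \cite{rv} later gave a proof without coding, valid for geometrically finite manifolds. It is the closest to ours, since it combines Katok's formula with a count of cusp excursions. It uses Gibbs measures to compare dynamical balls, and it obtains (2) from a study of the pressure based on the variational principle of Paulin, Pollicott and Schapira \cite{pps}. Arbitrary pinched manifolds are treated in \cite{v} and \cite{gst}, again building on \cite{pps}. Inequality \eqref{eq:main} is known from these works, and \cite{rv,v} prove a finer one involving the entropy of the limit. Our contribution is the proof.

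The idea is that the geodesic from a base point $o$ to $\gamma o$ follows the broken path spelled by the word $\gamma$. It can therefore leave a large compact set of $M$ only along a high power of a generator. Such powers form the tail of a convergent series, so a single geometric series replaces the count of excursions, and this gives (1). Conversely, words that alternate a fixed generator with high powers of $p$ spend almost all their time in the cusp. They grow at a rate close to $\delta_p$, and this gives (2).

Several devices are borrowed. Summing over words by a geometric series is a standard way to estimate Poincar\'e series of Schottky products \cite{dp,dop,irv}. The two lemmas of Section \ref{s:count} are elementary fragments of the variational principle of \cite{op,pps}, and we prove them directly. The convexity argument in the first goes back to Manning \cite{ma}; see \cite[Section 3]{ll} for an unweighted non-compact version. Free semigroups of large growth are used as in Bishop and Jones \cite{bj}. Escaping measures were built from separated sets by Kadyrov \cite{kad} on spaces of lattices; see also \cite{kp}.

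\section{Preliminaries on entropy and negative curvature}

This section lists the classical results that we use without proof.

\subsection{Entropy on compact spaces}
Let $T$ be a homeomorphism of a compact metric space $(Y,\varrho)$, and put $\varrho_n(v,w)=\max_{0\le i<n}\varrho(T^iv,T^iw)$.

\begin{enumerate}
\item[(E1)] (Katok \cite[Theorem 1.1]{ka}) Let $\mu$ be an ergodic probability measure. Let $N(n,\eps)$ be the least number of $\varrho_n$-balls of radius $\eps$ covering a set of measure at least $1/2$. Then
\[
h_\mu(T)=\lim_{\eps\to0}\limsup_{n\to\infty}\tfrac1n\log N(n,\eps).
\]
\item[(E2)] (Misiurewicz; see the proof of \cite[Theorem 8.6]{wa}) Fix $\eps>0$ and let $n\to\infty$ along some sequence. Let $E_n\ne\emptyset$ consist of points at mutual $\varrho_n$-distance at least $\eps$. Let $\mu_n$ be the average of the Dirac masses at $T^iv$, for $v\in E_n$ and $0\le i<n$. If $\mu_n\to\mu$ weakly, then $\mu$ is invariant and $h_\mu(T)\ge\limsup_n\frac1n\log\#E_n$.
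\item[(E3)] (Jacobs) If $\mu=\int\mu_\omega\,d\omega$ is a measurable average of invariant probability measures, then $h_\mu(T)=\int h_{\mu_\omega}(T)\,d\omega$. For the ergodic decomposition this is \cite[Theorem 8.4]{wa}, and the general case follows by decomposing each $\mu_\omega$.
\end{enumerate}

\subsection{Negative curvature}
As in \cite{irv}, the curvature of $X$ is bounded below and is at most $-1$. The following facts come from comparison with the hyperbolic plane; see \cite{bh,eo,hi}.

\begin{enumerate}
\item[(G1)] The distance between two affinely parametrized geodesics, possibly constant, is a convex function of the parameter.
\item[(G2)] Each side of a triangle lies within distance $1$ of the union of the other two, even if a vertex is in $\partial X$. Hence each side of a quadrilateral lies within distance $2$ of the union of the other three.
\item[(G3)] A segment or ray at distance at least $r>0$ from a point subtends there an angle at most $\theta(r)$, where $\theta(r)\to0$ as $r\to\infty$.
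\item[(G4)] A parabolic isometry $p$ preserves the horospheres centred at its fixed point, and $d(\rho(t),p\rho(t))\to0$ for every ray $\rho$ ending at that point.
\end{enumerate}
Since geodesics of $X$ minimize distance, we also have:
\begin{enumerate}
\item[(G5)] A unit speed geodesic spends time at most $\ell+2r$ within distance $r$ of a set of diameter $\ell$.
\end{enumerate}

Let $\Gamma$ be a discrete torsion-free group of isometries of $X$ and let $M=X/\Gamma$. Fix $o\in X$ and write $|\gamma|=d(o,\gamma o)$. Balls $B(x,r)$ in $X$ are closed. The \emph{critical exponent} $\delta_G$ of an infinite subset $G\subset\Gamma$ is the abscissa of convergence of $\sum_{\gamma\in G}e^{-s|\gamma|}$. It does not depend on $o$, and it is finite by the lower curvature bound. By the root test,
\begin{equation}\label{eq:root}
\delta_G=\limsup_{n\to\infty}\tfrac1n\log\#\{\gamma\in G:n\le|\gamma|<n+1\}.
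\end{equation}
A function $F$ on $M$ is also regarded as a function on $X$ and on $T^1M$. We denote by $\int_x^yF$ its integral along the segment $[x,y]\subset X$, and we set $\bar F(v)=\int_0^1F(g_tv)\,dt$.

\subsection{Adding a point at infinity}\label{ss:cpt}
As in \cite{hk}, we pass to the one-point compactification $Y$ of $T^1M$, with any compatible metric $\varrho$. The map $T=g_1$ extends to a homeomorphism of $Y$. With $\pi:T^1M\to M$ the projection, put
\[
d_n(v,w)=\max_{0\le t\le n}d(\pi g_tv,\pi g_tw)=\max_{0\le i<n}d_1(T^iv,T^iw).
\]
The metric $d_1$ induces the topology of $T^1M$. If $d_1(v_j,w_j)\to0$ and both sequences converge in $Y$, their limits agree. So the inclusion $(T^1M,d_1)\to(Y,\varrho)$ is uniformly continuous. Its inverse is uniformly continuous on compact subsets of $T^1M$. We may therefore use $d_n$-balls in (E1) to bound entropy from above. We may also use $d_n$-separated sets in (E2), provided that their orbit segments stay in a fixed compact subset of $T^1M$.

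\section{Entropy and orbit counting}\label{s:count}

Here $\Gamma$ is any discrete torsion-free group of isometries of $X$. The first lemma turns a convergent series into an upper bound for entropy.

\begin{lemma}\label{l:up}
Let $F\ge0$ be a bounded Borel function on $M$, and put
\[
I_L(\gamma)=\inf\Big\{\int_x^yF:\ x\in B(o,L),\ y\in B(\gamma o,L)\Big\}.
\]
If $Z_L=\sum_{\gamma\in\Gamma}e^{-I_L(\gamma)}$ is finite for every $L>0$, then $h_\nu(g)\le\int F\,d\nu$ for every $(g_t)$-invariant probability measure $\nu$.
\end{lemma}

\begin{proof}
We have $\int F\,d\nu=\int\bar F\,d\nu$. By (E3) it suffices to prove $h_\mu(T)\le a$ whenever $\mu$ is a $T$-ergodic probability measure on $T^1M$ and $a>\int\bar F\,d\mu$. Choose $L$ so that the set $Q$ of vectors based in the image of $B(o,L)$ has $\mu(Q)>9/10$. By Birkhoff's theorem, for large $n$ the set
\[
Q_n=\Big\{v\in Q\cap T^{-n}Q:\ \int_0^nF(g_tv)\,dt\le an\Big\}
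\]
has measure greater than $1/2$.

The geodesic of length $n$ issued from $v\in Q_n$ lifts to a segment $[x,\gamma x']$ with $x,x'\in B(o,L)$ and $I_L(\gamma)\le an$. There are at most $Z_Le^{an}$ such $\gamma$. Split $B(o,L)$ into $J=J(L,\eps)$ pieces of diameter less than $\eps$. By (G1), two vectors with the same $\gamma$, the same piece for $x$ and the same piece for $x'$ are at $d_n$-distance less than $\eps$. So $Q_n$ is covered by at most $J^2Z_Le^{an}$ balls of $d_n$-radius $\eps$, and (E1) gives $h_\mu(T)\le a$.
\end{proof}

The second lemma turns a large set of group elements into a measure of large entropy.

\begin{lemma}\label{l:low}
Let $G\subset\Gamma\setminus\{\mathrm{id}\}$ be infinite, and suppose that the segments $[o,\gamma o]$, $\gamma\in G$, project into a compact set $K\subset M$. Then there is a $(g_t)$-invariant probability measure $\nu$ with $h_\nu(g)\ge\delta_G$ and
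\[
\int f\,d\nu\le\sup_{\gamma\in G}\frac1{|\gamma|}\int_o^{\gamma o}f\qquad\text{for every continuous }f:M\to[0,\infty).
\]
\end{lemma}

\begin{proof}
Among the points $\gamma o$ with $\gamma\in G$ and $n\le|\gamma|<n+1$, choose a maximal family with mutual distances greater than $3$. This divides their number by at most $\#\{\gamma\in\Gamma:|\gamma|\le3\}$. Let $E_n\subset T^1M$ consist of the projected initial vectors of the corresponding segments $[o,\gamma o]$.

Take $\eps\in(0,1)$ smaller than the injectivity radius on $K$. Two of these segments start together and are more than $1$ apart at time $n$. At some intermediate time they are exactly $\eps$ apart, and then so are their projections. Thus distinct segments give vectors at $d_n$-distance at least $\eps$.

By \eqref{eq:root} there is a sequence of $n$ along which $\frac1n\log\#E_n\to\delta_G$ and the measures $\mu_n$ of (E2) converge. Their limit $\mu$ is a $T$-invariant probability measure carried by $T^1K$, with $h_\mu(T)\ge\delta_G$. The measure $\nu=\int_0^1(g_t)_*\mu\,dt$ is invariant under the flow. Since $g_t$ commutes with $T$, (E3) gives $h_\nu(g)=h_\mu(T)$. Finally, $\int f\,d\nu=\lim\int\bar f\,d\mu_n$, and $\int\bar f\,d\mu_n$ is the average over $v\in E_n$ of
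\[
\frac1n\int_0^nf(g_tv)\,dt\le\frac{n+1}n\,\sup_{\gamma\in G}\frac1{|\gamma|}\int_o^{\gamma o}f.\qedhere
\]
\end{proof}

\section{The geometry of extended Schottky groups}\label{s:sch}

\subsection{Reduced words}
Let $\A$ be a finite set of at least two isometries of $X$, each hyperbolic or parabolic, and at least one parabolic. Suppose that their fixed points have pairwise disjoint compact neighbourhoods in $\partial X$, denoted by $C_h,C_{h^{-1}}$ for $h$ hyperbolic and by $C_p$ for $p$ parabolic, such that
\[
h(\partial X\setminus C_{h^{-1}})\subset C_h,\qquad p^m(\partial X\setminus C_p)\subset C_p\quad(m\ne0).
\]
We call $\Gamma=\langle\A\rangle$ an \emph{extended Schottky group}. These are conditions (C1)--(C3) of \cite{irv}.

Put $D_h=C_h\cup C_{h^{-1}}$ and $D_p=C_p$. The compact sets $D_a$, $a\in\A$, are pairwise disjoint, and
\begin{equation}\label{eq:pp}
a^m(\partial X\setminus D_a)\subset D_a\qquad(a\in\A,\ m\ne0).
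\end{equation}
The open set $U=\partial X\setminus\bigcup_aD_a$ is non-empty, because the sphere $\partial X$ is connected.

A \emph{syllable} is an element $a^m$ with $a\in\A$ and $m\ne0$. A product of syllables is \emph{reduced} if consecutive syllables are powers of different generators. By \eqref{eq:pp}, a reduced word beginning with a power of $a$ maps $U$ into $D_a$, hence off $U$. It follows that $\Gamma$ is discrete and free on $\A$. From now on we take $o$ on a geodesic with both endpoints in $U$.

\subsection{Geodesics follow words}
For a reduced word $\gamma=u_1\cdots u_n$, put $\gamma_i=u_1\cdots u_i$ and $\gamma_0=\mathrm{id}$. We call the points $\gamma_io$ the \emph{vertices} of $\gamma$. The segment $[\gamma_{i-1}o,\gamma_io]$, of length $|u_i|$, is the \emph{side} corresponding to $u_i$. The next lemma is a form of the usual ping-pong estimate (compare \cite{dp} and \cite[Section 4.2]{irv}).

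\begin{lemma}\label{l:pp}
There is $C>0$ such that every non-empty reduced word $\gamma$ has the following properties.
\begin{enumerate}
\item If $\gamma$ is cut between syllables into subwords $w_1,\dots,w_j$, possibly empty, then $|\gamma|\ge\sum_i|w_i|-2C(j-1)$.
\item The segment $[o,\gamma o]$ lies within distance $C$ of the union of the sides of $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be reduced words beginning with powers of different generators $a,b$. We claim that $r=d(o,[\alpha o,\beta o])$ is bounded by a constant $C$. We may assume $r>0$. The point $\alpha o$ lies on a geodesic with both endpoints in $D_a$. By (G1), the distance to $o$ is non-decreasing along one of the two rays of this geodesic issued from $\alpha o$. The same holds for $\beta o$ and $D_b$. These two rays and $[\alpha o,\beta o]$ join $D_a$ to $D_b$ while staying at distance at least $r$ from $o$. By (G3), the angular distance between $D_a$ and $D_b$ seen from $o$ is at most $3\theta(r)$. This distance is positive and $\A$ is finite, so the claim follows.

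For $0<i<n$, apply the claim to $\alpha=\gamma_i^{-1}$ and $\beta=\gamma_i^{-1}\gamma$, and translate by $\gamma_i$. We obtain $z_i\in[o,\gamma o]$ with $d(z_i,\gamma_io)\le C$. Hence $|\gamma|\ge|\gamma_i|+|\gamma_i^{-1}\gamma|-2C$, and (1) follows by induction. Set $z_0=o$ and $z_n=\gamma o$. In whatever order the points $z_i$ occur, the segments $[z_{i-1},z_i]$ cover $[o,\gamma o]$. By (G1), each lies within distance $C$ of the corresponding side. This proves (2).
\end{proof}

\section{Escape of mass}

Throughout this section $\Gamma$ is an extended Schottky group and $C$ is the constant of Lemma \ref{l:pp}. We first bound the entropy of a measure by the mass it gives to a compact set.

\begin{proposition}\label{p:up}
Let $\dmax<s<\sigma$ with $\sigma>\delta_\Gamma$. There is a compact set $K\subset M$ such that every $(g_t)$-invariant probability measure $\nu$ satisfies
\[
h_\nu(g)\le s+(\sigma-s)\,\nu(T^1K).
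\]
\end{proposition}

\begin{proof}
The sum $P=\sum_{\gamma\in\Gamma}e^{-\sigma|\gamma|}$ is finite. The sum of $e^{-s|u|}$ over all syllables $u$ is also finite, because $s>\dmax\ge0$ and $|h^m|$ grows linearly in $|m|$ for $h$ hyperbolic. So we can choose $R>0$ with
\[
q:=e^{\sigma(6C+4)}\,P\sum_{u\text{ syllable},\ |u|>R}e^{-s|u|}<1.
\]
Call a syllable $u$ \emph{long} if $|u|>R$. Let $K$ be the image of $B(o,R+C+2)$ in $M$, and let $F$ equal $\sigma$ on $K$ and $s$ elsewhere. It suffices to check the hypothesis of Lemma \ref{l:up} for $F$.

Cut the reduced word of $\gamma\in\Gamma$ at its long syllables $u_1,\dots,u_k$, where $k\ge0$:
\[
\gamma=w_0u_1w_1\cdots u_kw_k.
\]
The words $w_i$ may be empty. Let $x\in B(o,L)$ and $y\in B(\gamma o,L)$. By Lemma \ref{l:pp}(1),
\[
d(x,y)\ge\sum|w_i|+\sum|u_i|-4Ck-2L.
\]
By (G2) and Lemma \ref{l:pp}(2), each point of $[x,y]$ is within $C+2$ of $[x,o]$, of $[\gamma o,y]$, or of a side of $\gamma$. Points within $C+2$ of a side of length at most $R$ project into $K$. By (G5), the time $\tau$ that the projection of $[x,y]$ spends outside $K$ therefore satisfies
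\[
\tau\le2(L+2C+4)+\sum\big(|u_i|+2C+4\big).
\]
With $A=\sigma(4L+4C+8)$, these two estimates give
\[
\int_x^yF=\sigma\,d(x,y)-(\sigma-s)\tau\ge\sigma\sum|w_i|+s\sum|u_i|-\sigma(6C+4)k-A.
\]
The right-hand side is thus a lower bound for $I_L(\gamma)$. Letting each $w_i$ range over all of $\Gamma$ and each $u_i$ over all long syllables, we get
\[
Z_L\le e^AP\sum_{k\ge0}q^k<\infty.\qedhere
\]
\end{proof}

Next we construct the escaping measures.

\begin{proposition}\label{p:low}
For each parabolic $p\in\A$ there is a sequence of $(g_t)$-invariant probability measures $\nu_n\rightharpoonup0$ with $\liminf_nh_{\nu_n}(g)\ge\delta_p$.
\end{proposition}

\begin{proof}
Let $S_n=\{u\in\langle p\rangle:n\le|u|<n+1\}$. By \eqref{eq:root} we may restrict to a sequence of integers $n>4C$ along which $S_n\ne\emptyset$ and $\frac1n\log\#S_n\to\delta_p$. Fix $b\in\A\setminus\{p\}$, and let $G_n$ be the set of words
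\[
\gamma=u_1b\,u_2b\cdots u_kb,\qquad k\ge1,\quad u_i\in S_n.
\]
These words are reduced, so they represent distinct elements. Lemma \ref{l:pp}(1) and the triangle inequality give
\begin{equation}\label{eq:len}
k(n-4C)\le|\gamma|\le k(n+1+|b|).
\end{equation}
In particular $\sum_{\gamma\in G_n}e^{-s|\gamma|}\ge\sum_{k\ge1}\big(\#S_n\,e^{-s(n+1+|b|)}\big)^k$ for $s\ge0$. By Lemma \ref{l:pp}(2), the segments $[o,\gamma o]$ stay within $C+n+1+|b|$ of $\Gamma o$. So Lemma \ref{l:low} applies to $G_n$ and yields a measure $\nu_n$ with
\[
h_{\nu_n}(g)\ge\delta_{G_n}\ge\frac{\log\#S_n}{n+1+|b|}\longrightarrow\delta_p.
\]

It remains to show that $\int f\,d\nu_n\to0$ for every continuous $f:M\to[0,1]$ with compact support. Let $W\subset X$ be the preimage of this support, and let $\rho$ be the ray from $o$ to the fixed point of $p$. By (G4), the injectivity radius of $M$ tends to zero along the projection of $\rho$, which therefore eventually leaves every compact set. Choose $r\ge|b|$ such that $d(\rho(t),W)>C+1$ for $t>r$, and put $r'=r+C+1$. These numbers do not depend on $n$.

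Let $\gamma\in G_n$ and $z\in[o,\gamma o]\cap W$. We claim that $z$ is within $r'$ of a vertex of $\gamma$. By Lemma \ref{l:pp}(2), $z$ is within $C$ of a side. If this side corresponds to $b$, the claim is clear. Otherwise the side is $\alpha[o,uo]$ with $\alpha\in\Gamma$ and $u\in\langle p\rangle$. It forms a triangle with the rays $\alpha\rho$ and $\alpha u\rho$, which have the same endpoint at infinity. By (G2), $z$ is within $C+1$ of a point $\alpha\rho(t)$ or $\alpha u\rho(t)$. Since $W$ is $\Gamma$-invariant, this forces $t\le r$, and the claim follows.

There are $2k+1\le3k$ vertices, so (G5) gives $\int_o^{\gamma o}f\le6kr'$. By \eqref{eq:len} and Lemma \ref{l:low},
\[
\int f\,d\nu_n\le\frac{6r'}{n-4C}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\nu_n\rightharpoonup\nu$, and take $s,\sigma,K$ as in Proposition \ref{p:up}. Since $T^1K$ is compact, $\limsup_n\nu_n(T^1K)\le\nu(T^1M)$. Hence
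\[
\limsup_{n\to\infty}h_{\nu_n}(g)\le s+(\sigma-s)\,\nu(T^1M).
\]
Letting $s\downarrow\dmax$ and then $\sigma\downarrow\delta_\Gamma$ gives \eqref{eq:main}.

If $h_{\nu_n}(g)\ge c>\dmax$ for all $n$, then \eqref{eq:main} forces $c\le\delta_\Gamma$ and
\[
\nu(T^1M)\ge m(c):=\frac{c-\dmax}{\delta_\Gamma-\dmax}>0.
\]
For $c>\delta_\Gamma$ there is no such sequence, and any $m(c)>0$ will do. This proves (1).

For (2), apply Proposition \ref{p:low} to a generator $p$ with $\delta_p=\dmax$. The resulting measures satisfy $\nu_n\rightharpoonup0$ and $\liminf_nh_{\nu_n}(g)\ge\dmax$. Inequality \eqref{eq:main} with $\nu=0$ gives $\limsup_nh_{\nu_n}(g)\le\dmax$.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}, $h_\infty(T^1M,(g_t))=\dmax$.
\end{corollary}

\end{document}
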